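\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}

\title{Proper proximality of linear groups over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\eps}{\varepsilon}
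\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kd}{\operatorname{kd}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\begin{abstract}
We show that the group of points of an absolutely almost simple algebraic group over a countably infinite field $k$ is properly proximal if and only if $k$ embeds neither in $\overline{\Q}$ nor in any $\overline{\F_p(t)}$. We also determine all countably infinite integral domains $R$ for which $\SL_d(R)$ is properly proximal. For instance, $\SL_d(\Q)$ and $\SL_d(\overline{\Q})$ are not properly proximal, while $\SL_d(\overline{\Z})$ and $\SL_d(\Q(t))$ are. This answers a question of Boutonnet, Ioana and Peterson on linear groups. The positive statements follow from a criterion for Zariski dense subgroups which holds in every characteristic and without finite generation. As applications we distinguish the von Neumann algebras of these groups and obtain uniqueness of Cartan subalgebras.
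\end{abstract}

\maketitle

\section{Introduction}

Boutonnet, Ioana and Peterson introduced proper proximality in \cite{BIP21} in order to carry Ozawa's boundary methods beyond negative curvature. For an infinite countable group $\Gamma$, the small at infinity compactification is the spectrum of
\[
\bS(\Gamma)=\{f\in \ell^\infty\Gamma \mid f-f(\,\cdot\, t)\in c_0\Gamma \text{ for all } t\in\Gamma\},
\]
and $\Gamma$ is properly proximal if $\bS(\Gamma)/c_0\Gamma$ has no state invariant under left translation. This property rules out weakly compact Cartan subalgebras in $L\Gamma$ \cite{BIP21}, and it is an invariant of measure equivalence and of W$^*$-equivalence \cite{IPR24}.

Linear groups were the motivating examples. It is shown in \cite[Section 4]{BIP21} that a finitely generated subgroup of $\GL_d(\overline{\Q})$ with trivial solvable radical is properly proximal. The proof embeds the group discretely in a finite product of groups over local fields, and so it needs both finite generation and algebraic entries. Question 2 of \cite{BIP21} asks what happens for more general linear groups, and names $\SL_d(\Z[t])$ as a test case. In this paper we show that algebraicity can be dropped and that finite generation cannot, and we determine exactly when proper proximality holds for groups of rational points.

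The answer involves the \emph{Kronecker dimension} $\kd(k)$ of a field $k$. This is its transcendence degree over $\F_p$ in characteristic $p$, and one more than its transcendence degree over $\Q$ in characteristic zero. Thus $\kd(k)=1$ exactly when $k$ is algebraic over a global field. For a domain $R$ we put $\kd(R)=\kd(\Frac R)$. If $k$ is algebraically closed, we say that $\Gamma<\GL_N(k)$ is \emph{of simple type} if its Zariski closure is a connected almost simple group acting irreducibly on $k^N$. The \emph{trace field} of $\Gamma$ is the field generated by $\tr(\Gamma)$. Our main technical result is the following criterion.

\begin{thm}\label{thm:criterion}
Let $k$ be an algebraically closed field and $\Gamma<\GL_N(k)$ a countable group of simple type. Suppose that one of the following holds.
\begin{enumerate}[\rm (i)]
\item The trace field of $\Gamma$ has Kronecker dimension at least $2$.
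\item We have $\kd(k)=1$, the group $\Gamma$ is not locally finite, and there is a finitely generated subgroup $\Lambda<\Gamma$ such that $\Gamma$ is bounded for every absolute value of $k$ for which $\Lambda$ is bounded.
\end{enumerate}
Then $\Gamma$ is properly proximal.
\end{thm}

No finiteness assumption is made in (i). In Kronecker dimension one some assumption is needed, because Hecke correspondences at larger and larger primes produce invariant states (Proposition \ref{prop:hecke}). Together these two facts give our main result.

\begin{thm}\label{thm:main}
\begin{enumerate}[\rm (1)]
\item Let $G$ be a connected absolutely almost simple linear algebraic group over a countably infinite field $k$. Then $G(k)$ is properly proximal if and only if $\kd(k)\geq 2$.
\item Let $R$ be a countably infinite integral domain and $d\geq 2$. Then $\SL_d(R)$ is properly proximal if and only if $\kd(R)\geq 2$ or $R$ is integral over an infinite finitely generated subring.
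\end{enumerate}
\end{thm}

Thus $\SL_d(R)$ is not properly proximal when $R$ is $\Q$, $\overline{\Q}$, $\Z_{(p)}$ or $\F_p(t)$. It is properly proximal when $R$ is $\Z[t]$, $\Q[t]$, $\overline{\Q(t)}$, $\F_p(s,t)$, $\overline{\F}_p[t]$, or the ring $\overline{\Z}$ of all algebraic integers.

The threshold comes from residue fields. A sequence in $G(k)$ can go to infinity by acquiring poles at new places, and at such a place it points in the direction of a flag over the residue field. For a global field there are finitely many such flags, and one can average over them. In higher dimension the residue fields are infinite, and a fixed finitely generated subgroup acts on all these sets of flags with a uniform spectral gap.

To make use of this we work in the bidual of $\ell^\infty\Gamma/c_0\Gamma$, where infinitely many pieces of the boundary can be handled at once. The device of mapping $\ell^\infty$ of a nonamenable action into this bidual along orthogonal projections is due to Ding and Kunnawalkam Elayavalli. They used it for almost malnormal subgroups in \cite[Lemma 3.3]{DKE21} and for mixing subalgebras in \cite{DKE22}, and Lemma \ref{lem:label} below is a variant of it. The spectral gap rests on Breuillard's strong Tits alternative \cite{Bre08}. What is left of the boundary is controlled by absolute values, as in the work of Guentner, Higson and Weinberger \cite{GHW05}. The difficulty here is that one compact family of absolute values, all keeping a fixed subgroup unbounded, has to serve for every field extension (Lemma \ref{lem:northcott}).

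Theorem \ref{thm:main} has the following consequences for von Neumann algebras.

\begin{cor}\label{cor:vn}
\begin{enumerate}[\rm (1)]
\item Let $G$ over $k$ and $G'$ over $k'$ be as in Theorem \ref{thm:main}, with $\kd(k)\leq 1<\kd(k')$. Then $L(G(k))\not\cong L(G'(k'))$, and the two groups are not measure equivalent.
\item Let $R$ be a countable domain which has $\kd(R)\geq 2$ or is integral over an infinite finitely generated subring, and let $\Gamma=\PSL_2(R)$. Then $L\Gamma$ has no Cartan subalgebra. For every free ergodic probability measure preserving action of $\Gamma$ on $X$, the algebra $L^\infty(X)$ is the unique Cartan subalgebra of $L^\infty(X)\rtimes\Gamma$ up to unitary conjugacy.
\end{enumerate}
\end{cor}

For example, the simple groups $\PSL_d(\overline{\Q})$ and $\PSL_d(\overline{\Q(t)})$ are elementarily equivalent, but their II$_1$ factors are not isomorphic. The boundedness condition in Theorem \ref{thm:criterion} is automatic for finitely generated groups, so we also obtain the theorem of \cite{BIP21} over all fields.

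\begin{cor}\label{cor:fg}
An infinite finitely generated linear group, over a field of any characteristic, with no nontrivial solvable normal subgroup is properly proximal.
\end{cor}

\begin{rem}
Groups which are neither inner amenable nor properly proximal first appeared in \cite{IPR24}. Wang \cite{Wan26} and Ma \cite{Ma26} recently found finitely generated linear examples, which answers part (3) of \cite[Question 2]{BIP21}. By Corollary \ref{cor:fg}, such examples always have a nontrivial solvable normal subgroup. The groups $\PSL_d(\Q)$ and $\PSL_d(\overline{\Q})$ are not inner amenable by \cite{TD20}, so they are examples which are simple.
\end{rem}

We do not treat the weaker notion, also mentioned in \cite[Question 2]{BIP21}, in which countably many boundary pieces are allowed. Note also that the sufficient condition (ii) is not necessary, since $\SL_2(\Q)$ contains free groups of infinite rank which are unbounded at every prime. This leaves the following problem.

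\begin{problem}
Which Zariski dense subgroups of $\SL_d(\Q)$ that are unbounded at infinitely many primes are properly proximal?
\end{problem}

\section{Preliminaries}

\subsection{Proper proximality and the bidual}

Let $\Gamma$ be an infinite countable group and $\partial\Gamma=\beta\Gamma\setminus\Gamma$ the space of free ultrafilters on it, with the left and right actions of $\Gamma$. The right invariant part of $C(\partial\Gamma)$ is $\bS(\Gamma)/c_0\Gamma$. By \cite[Theorem 4.3]{BIP21}, a result credited there to Ozawa, $\Gamma$ is properly proximal if and only if there is no left invariant state on the right invariant part of $C(\partial\Gamma)^{**}$. This last algebra contains the algebra $\cB(\Gamma)$ of bounded right invariant Borel functions on $\partial\Gamma$. We also recall that proper proximality is stable under commensurability up to finite kernels \cite[Proposition 1.6]{BIP21}.

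Fix a subgroup $\Lambda<\Gamma$. We call a Borel set $X\subset\partial\Gamma$ \emph{invariant} if $\Lambda X\Gamma=X$. We call it \emph{null} if moreover $\varphi(1_X)=0$ for every left $\Lambda$-invariant state $\varphi$ on $\cB(\Gamma)$. If finitely many null sets cover $\partial\Gamma$, then $\Gamma$ is properly proximal. For $\omega\in\partial\Gamma$, a statement about $g\in\Gamma$ holds \emph{along $\omega$} if it holds on a set belonging to $\omega$.

\begin{lem}\label{lem:label}
Let $Y$ be a $\Lambda$-set with no invariant mean, let $X_1,X_2,\dots$ be invariant sets, and let $\theta_j:\Gamma\to Y$ be maps. Suppose that for all $\omega\in X_j$, $\gamma\in\Lambda$ and $t\in\Gamma$ we have $\theta_j(\gamma gt)=\gamma\theta_j(g)$ along $\omega$. Then $X=\bigcup_jX_j$ is null.
\end{lem}

\begin{proof}
We may assume that the $X_j$ are disjoint. For $f\in\ell^\infty Y$, put $\Phi(f)(\omega)=\lim_{g\to\omega}f(\theta_j(g))$ if $\omega\in X_j$, and $\Phi(f)=0$ outside $X$. This is a Borel function, and $\Phi(f)(\gamma\omega t)=\Phi(f(\gamma\,\cdot\,))(\omega)$. So $\Phi:\ell^\infty Y\to\cB(\Gamma)$ is a $\Lambda$-equivariant $*$-homomorphism with $\Phi(1)=1_X$. If $\varphi$ is $\Lambda$-invariant, then so is the positive functional $\varphi\circ\Phi$, which is therefore zero.
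\end{proof}

Only the values of $\theta_j$ along the points of $X_j$ matter, and we will not specify the others.

\subsection{Groups of simple type}

Let $\Gamma<\GL_N(k)$ be of simple type, with Zariski closure $G$. Then $N\geq 2$, $G\subset \SL_N$, and every finite index subgroup of $\Gamma$ is dense in $G$. By Burnside's theorem, any Zariski dense subgroup $\Lambda$ contains a basis $(\gamma_i)$ of $M_N(k)$. If $(\gamma_i^*)$ is the dual basis for the trace form, then
\begin{equation}\label{eq:trace}
g=\sum_i\tr(g\gamma_i)\gamma_i^*\qquad\text{for all } g\in M_N(k).
\end{equation}

\begin{lem}\label{lem:simple}
\begin{enumerate}[\rm (1)]
\item If $\Gamma$ is not locally finite, then it has a finitely generated Zariski dense subgroup.
\item If $k'\subset k$ is an algebraically closed field containing $\tr(\Gamma)$, then $\Gamma$ is conjugate to a subgroup of $\SL_N(k')$.
\end{enumerate}
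\end{lem}

\begin{proof}
(1) Take a finitely generated subgroup whose closure has maximal dimension. This dimension is positive. The identity component of the closure does not change when one more generator is added. So it is normalized by $\Gamma$, and it equals $G$.

(2) By \eqref{eq:trace}, the $k'$-span of $\Gamma$ is a $k'$-form of the algebra $M_N(k)$. It is therefore isomorphic to $M_N(k')$, and the Skolem--Noether theorem applies.
\end{proof}

\subsection{The strong Tits alternative}

Let $\Lambda$ be generated by a finite symmetric set $F$ containing $1$. For a countable $\Lambda$-set $Y$ put
\[
\eps(Y)=\inf_{\mu\in\Prob(Y)}\sum_{s\in F}\|s\mu-\mu\|_1.
\]
Then $Y$ has an invariant mean if and only if $\eps(Y)=0$. Moreover, $\eps(Y)$ is the infimum of $\eps(Y')$ over the orbits $Y'\subset Y$.

\begin{thm}[Breuillard, {\cite[Theorem 1.1]{Bre08}}]\label{thm:tits}
For each $N$ there is $n$ such that, for every field $L$ and every finite symmetric set $F\subset\GL_N(L)$ containing $1$, either $\langle F\rangle$ is virtually solvable or $F^n$ contains two elements which freely generate a nonabelian free group.
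\end{thm}

In particular there is $\eps_N>0$ such that, for every homomorphism $\sigma:\Lambda\to\GL_N(L)$, the inequality $\eps(\sigma(\Lambda))<\eps_N$ forces $\sigma(\Lambda)$ to be virtually solvable. Here $\Lambda$ acts on $\sigma(\Lambda)$ by left translation.

\subsection{Absolute values}

Archimedean absolute values are always normalized so that they come from an embedding in $\C$. The absolute values of a countable field are given the topology of pointwise convergence. Let $k/E$ be an algebraic extension of countable fields and $u$ an absolute value of $E$. Since $u$ has finitely many extensions to each finite subextension, it has a countable \emph{dense set of extensions} to $k$: every extension agrees, on any given finite subextension, with a member of this set.

For an absolute value $v$, the norm $\|\cdot\|_v$ of a vector or a matrix is the largest absolute value of an entry. For $T\in\GL_n(k)$ with $n\geq2$, let $\xi_v(T)$ be the first column of $T$ of maximal norm. We put
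\[
\kappa_v(T)=\frac{\|\wedge^2T\|_v}{\|T\|_v^2},\qquad d_v(\xi,\eta)=\frac{\|\xi\wedge\eta\|_v}{\|\xi\|_v\|\eta\|_v}\quad(\xi,\eta\neq0).
\]
Note that $\xi_v(\wedge^rg)$ is a decomposable vector, being a wedge of columns of $g$.

\begin{lem}\label{lem:contract}
\begin{enumerate}[\rm (1)]
\item For $S,T,S'\in\GL_n(k)$ we have
\[
\kappa_v(STS')\leq C\kappa_v(T),\qquad d_v\big(\xi_v(STS'),S\xi_v(T)\big)\leq C\kappa_v(T),
\]
where $C$ depends only on $n$ and on a bound for the norms of $S$, $S'$ and their inverses.
\item For $g\in\SL_N(k)$ we have $\min_{1\leq r<N}\kappa_v(\wedge^rg)\leq C\|g\|_v^{-1/(N-1)}$, where $C$ depends only on $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The norms of $STS'$ and $S\xi_v(T)$ are comparable to $\|T\|_v$, and the first inequality follows. Write $\xi_v(STS')=ST\eta$ and $\xi_v(T)=Te$, where $\eta$ is a column of $S'$ and $e$ is a basis vector. The second inequality follows from $ST\eta\wedge STe=(\wedge^2S)(\wedge^2T)(\eta\wedge e)$.

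(2) Use Gaussian elimination over the valuation ring, or the singular value decomposition over $\C$. By (1), this reduces the claim to $g=\operatorname{diag}(s_1,\dots,s_N)$ with $|s_1|\geq\dots\geq|s_N|$ and $\prod|s_i|=1$. Then $\kappa_v(\wedge^rg)=|s_{r+1}/s_r|$, and the product of these numbers is at most $|s_1|^{-1}$.
\end{proof}

Let $\nu$ be a probability measure and $(h_g)_{g\in\Gamma}$ a family of measurable functions. We say that $h_g$ is \emph{bounded in measure along $\omega$} if
\[
\lim_{C\to\infty}\lim_{g\to\omega}\nu\{|h_g|>C\}=0.
\]
In that case $h_g$ is bounded along $\omega$ at every atom of $\nu$.

\section{Boundary pieces of linear groups}

In Sections \ref{sec:gap}--\ref{sec:escape}, $k$ is a countable algebraically closed field and $\Gamma<\SL_N(k)$ is of simple type, with Zariski closure $G$. We fix a finitely generated Zariski dense subgroup $\Lambda=\langle F\rangle$ of $\Gamma$, and a finitely generated subfield $k_0\subset k$ with $\Lambda\subset\SL_N(k_0)$.

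\subsection{A uniform gap for specializations}\label{sec:gap}

The next lemma combines Theorem \ref{thm:tits} with a descent on stabilizers of the kind used for invariant means in \cite{TD20}. Uniform spectral gaps for quasi-regular representations of Zariski dense groups are established by Becker and Breuillard in \cite{BB25}. We give a direct proof of the statement we need, which does not require the specializations to be Zariski dense.

\begin{lem}\label{lem:gap}
Let $A\subset k$ be a subring with $\Lambda\subset\SL_N(A)$. Let $\sigma_i:A\to L_i$ be a sequence of homomorphisms to algebraically closed fields such that
\begin{enumerate}[\rm (a)]
\item for each $a\neq0$ we have $\sigma_i(a)\neq0$ for all large $i$;
\item for each $i$, either $L_i$ has characteristic zero or $\sigma_i(\Lambda)$ is infinite.
\end{enumerate}
If $H_i<\Lambda$ are subgroups such that $\sigma_i(H_i)$ is reducible on $L_i^N$, then $\liminf_i\eps(\Lambda/H_i)>0$.
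\end{lem}

\begin{proof}
Let $\fa_i\subsetneq M_N(L_i)$ be the algebra spanned by $\sigma_i(H_i)$. If the lemma fails, there is a counterexample in which $\eps(\Lambda/H_i)\to0$ and $e=\dim\fa_i$ is constant. Take one with $e$ minimal. Choose $\mu_i\in\Prob(\Lambda/H_i)$ with $\delta_i=\sum_{s\in F}\|s\mu_i-\mu_i\|_1\to0$. For $y=\gamma H_i$ put $\fa_i(y)=\sigma_i(\gamma)\fa_i\sigma_i(\gamma)^{-1}$.

We first show that the number of these conjugates of $\fa_i$ is bounded. Otherwise we may assume that it tends to infinity. Let $m_i$ be the mass of the largest atom of the image of $\mu_i$ under $y\mapsto\fa_i(y)$. For fixed $n$ and large $i$, the ball of radius $n$ about this atom in the Schreier graph has at least $n$ points, each of mass at least $m_i-n\delta_i$. Hence $m_i\leq 1/n+n\delta_i$, and so $m_i\to0$. The $\Lambda$-set
\[
D_i=\{(y,y')\mid\fa_i(y)\neq\fa_i(y')\}
\]
has $\mu_i\times\mu_i$-measure at least $1-m_i$, so that $\eps(D_i)\leq2\delta_i/(1-m_i)\to0$. Thus there are orbits $\Lambda/H_i'\subset D_i$ with $\eps(\Lambda/H_i')\to0$. But $\sigma_i(H_i')$ lies in some $\fa_i(y)\cap\fa_i(y')$, which has dimension less than $e$. After passing to a subsequence, this contradicts minimality.

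Now let $L$ be the ultraproduct of the $L_i$ along a free ultrafilter, and let $\fa\subsetneq M_N(L)$ be the ultraproduct of the $\fa_i$. By (a), $A$ embeds in $L$. The group $G$ is cut out by finitely many equations with coefficients in $A$. Let $G_i\subset\SL_N(L_i)$ and $G_L\subset\SL_N(L)$ be their sets of solutions. Then $\sigma_i(\Lambda)\subset G_i$. The group $G_L$ is the Zariski closure of $\Lambda$ over $L$, and it is connected, almost simple and irreducible.

The algebra $\fa$ has finitely many $\Lambda$-conjugates, so it is normalized by $G_L$. Hence $G_L\cap\fa$ is a closed normal subgroup of $G_L$. It is proper by Burnside's theorem, and so it is finite. By \L o\'s's theorem, $\sigma_i(H_i)\subset G_i\cap\fa_i$ is finite for almost all $i$. Push $\mu_i$ to $\sigma_i(\Lambda)/\sigma_i(H_i)$ and spread it uniformly over the cosets. This gives $\eps(\sigma_i(\Lambda))\leq\delta_i$. By Theorem \ref{thm:tits}, $\sigma_i(\Lambda)$ is virtually solvable for almost all $i$.

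For such $i$ we find a proper nonzero subspace of $L_i^N$ whose $\Lambda$-orbit has size bounded in terms of $N$. If $\sigma_i(\Lambda)$ is infinite, the identity component of its Zariski closure is a nontrivial connected solvable subgroup of $\SL_N$. It does not consist of scalars, and it has a common eigenvector by the Lie--Kolchin theorem. So its common eigenspaces are proper, there are between $1$ and $N$ of them, and $\Lambda$ permutes them. If $\sigma_i(\Lambda)$ is finite, then $L_i$ has characteristic zero by (b). Jordan's theorem gives an abelian subgroup of bounded index, and this subgroup fixes a line.

The ultraproduct of these subspaces is a proper nonzero subspace of $L^N$ with a finite $\Lambda$-orbit. It is then $G_L$-invariant, a contradiction.
\end{proof}

\subsection{The piece coming from fields of definition}

Choose finitely generated fields $k_0\subset k_1\subset\cdots$ with union $k$. For $g\in\Gamma$ let $n(g)$ be the least $n$ with $g\in k^\times\GL_N(k_n)$, and put
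\[
X_{\rm fld}=\{\omega\in\partial\Gamma\mid\lim_{g\to\omega}n(g)=\infty\}.
\]

\begin{lem}\label{lem:field}
The set $X_{\rm fld}$ is null. If $\omega\notin X_{\rm fld}$, then there is $n$ such that, along $\omega$, the $N$-th powers of the entries of $g$ lie in $k_n$.
\end{lem}

\begin{proof}
Consider the $\Lambda$-set
\[
Y=\bigsqcup_{n\geq0}\{g\GL_N(k_n)\mid g\in\GL_N(k)\setminus k^\times\GL_N(k_n)\}.
\]
The stabilizer of $g\GL_N(k_n)$ lies in $M_N(k_n)\cap gM_N(k_n)g^{-1}$. If it were irreducible, it would contain a basis of $M_N(k)$, and this would be a $k_n$-basis of both algebras. Then $g$ would normalize $M_N(k_n)$, and the Skolem--Noether theorem would give $g\in k^\times\GL_N(k_n)$. So all stabilizers are reducible. Lemma \ref{lem:gap}, with every $\sigma_i$ equal to the inclusion $k_0\subset k$, shows that $\eps(Y)>0$.

For $n(g)\geq1$ put $\theta(g)=g\GL_N(k_{n(g)-1})\in Y$. If $\gamma\in\Lambda$, $t\in\Gamma\cap\SL_N(k_m)$ and $n(g)>m$, then $n(\gamma gt)=n(g)$ and $\theta(\gamma gt)=\gamma\theta(g)$. So $X_{\rm fld}$ is invariant, and it is null by Lemma \ref{lem:label}. Finally, if $g=ch$ with $h\in\GL_N(k_n)$, then $c^N=(\det h)^{-1}\in k_n$.
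\end{proof}

\subsection{The piece coming from absolute values}\label{sec:escape}

We call an absolute value $u$ of $k_0$ \emph{expanding} if some element of $\Lambda$ has an eigenvalue of absolute value different from $1$, in an algebraic closure of the completion of $k_0$ at $u$.

\begin{prop}\label{prop:escape}
Let $\cV$ be a compact set of expanding absolute values of $k_0$. Let $\nu$ be a Borel probability measure on the set $\Omega$ of absolute values of $k$ whose restriction lies in $\cV$. Then there is a null set $X_\nu$ such that, for $\omega\notin X_\nu$, the function $v\mapsto\|g\|_v$ is bounded in measure along $\omega$.
\end{prop}

The completions involved need not be locally compact, so we first compactify the Grassmannians by seminorms. Fix $1\leq r<N$ and put $V=\wedge^rk_0^N$. For $v\in\Omega$ and a nonzero decomposable $\xi\in\wedge^rk^N$, set
\[
p_{v,\xi}(\ell)=|\ell(\xi)|_v/\|\xi\|_v\qquad(\ell\in V^*).
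\]
Let $Z_r$ be the closure of the set of pairs $(v|_{k_0},p_{v,\xi})$ under pointwise convergence. It is compact and metrizable. Its points are pairs $(u,p)$, where $u\in\cV$ and $p$ is a $u$-seminorm on $V^*$ whose maximum on the coordinate forms is $1$. An element $\gamma\in\Lambda$ acts on $Z_r$ by fixing $u$ and replacing $p$ by the normalization of $\ell\mapsto p(\ell\circ\gamma)$. This action is continuous, and $\gamma p_{v,\xi}=p_{v,\gamma\xi}$. The following is a version of Furstenberg's lemma \cite{Fur76} for these spaces.

\begin{lem}\label{lem:furstenberg}
There is no $\Lambda$-invariant probability measure on $Z_r$.
\end{lem}

\begin{proof}
Let $\ell_1,\dots,\ell_s\in V^*$ span the annihilator of the space $V^\Lambda$ of fixed vectors. Since $\Lambda$ is irreducible on $k^N$, these forms have no common zero among the nonzero decomposable vectors. By the Nullstellensatz, a power of each coordinate form agrees on decomposable vectors with some $\sum_jh_j\ell_j$, where the $h_j$ are homogeneous polynomials over $k_0$. As $\cV$ is compact, there is $c>0$ with
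\begin{equation}\label{eq:notfixed}
\max_jp(\ell_j)\geq c\qquad\text{for all }(u,p)\in Z_r.
\end{equation}

Suppose that $\mu$ is an invariant probability measure. After disintegrating, we may assume that it lives over a single $u\in\cV$. Let $\hat k$ be the completion of $k_0$ at $u$, and extend the seminorms by continuity to the dual of $\hat V=V\otimes\hat k$. For a subspace $W\subset\hat V$, let $Z(W)$ be the closed set of those $p$ over $u$ which vanish on $W^\perp$. We have $\gamma Z(W)=Z(\gamma W)$ and $Z(W)\cap Z(W')=Z(W\cap W')$.

Take $W$ of minimal dimension with $\mu(Z(W))>0$. The sets $Z(\gamma W)$ have equal measure, and they are almost disjoint for distinct subspaces $\gamma W$. So the orbit of $W$ is finite, and $W$ is $G$-invariant. By \eqref{eq:notfixed}, $G$ acts nontrivially on $W$.

Let $\gamma\in\Lambda$ have an eigenvalue on $k^N$ of absolute value different from $1$, computed over an algebraic closure of $\hat k$. Let $T$ be a maximal torus of $G$ containing the semisimple part $\gamma_s$. Then $\chi\mapsto\log|\chi(\gamma_s)|$ is a nonzero linear form on $X^*(T)\otimes\R$. The weights of $W$ are not all zero, and they are permuted by the Weyl group, which acts irreducibly. So they span $X^*(T)\otimes\R$. Their sum with multiplicities is zero. Hence the eigenvalues of $\gamma$ on $W$ do not all have the same absolute value.

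Write $W=W_+\oplus W_-$, where $W_+$ corresponds to the eigenvalues of largest absolute value and $W_-\neq0$ to the others. Both summands are defined over $\hat k$, because $\hat k$ is complete. Choose $a>a'$ strictly between the absolute values occurring on $W_+$ and those occurring on $W_-$. By minimality, almost every $p\in Z(W)$ is a seminorm on $W^*=W_+^*\oplus W_-^*$ which vanishes on neither summand.

Fix such a $p$. For $\ell\in W_-^*$ we have $p(\ell\circ\gamma^n)=O(a'^n)$. On the other hand, take $\ell_0\in W_+^*$ with $p(\ell_0)>0$. The form $\ell_0\circ\gamma^{-n}$ has norm $O(a^{-n})$, so the seminorm $p(\,\cdot\circ\gamma^n)$ has norm at least a constant times $a^n$. Let $h(p)$ be the maximum of $p$ on a fixed basis of $W_+^\perp$. We have shown that $h(p)>0$ and $h(\gamma^np)\to0$ for almost every $p\in Z(W)$. Since $h$ is bounded and $\mu|_{Z(W)}$ is $\gamma$-invariant, this contradicts dominated convergence.
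\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:escape}]
Let $Z=\bigsqcup_{1\leq r<N}Z_r$. Let $z_r(v,g)\in Z_r$ be the point given by $v$ and $\xi_v(\wedge^rg)$. For $f\in C(Z)$ and $\omega\in\partial\Gamma$ put
\[
I(f)(\omega)=\lim_{\delta\to0}\ \lim_{g\to\omega}\ \sum_r\int_{\{v\,\mid\,\kappa_v(\wedge^rg)<\delta\}}f(z_r(v,g))\,d\nu(v).
\]
For $f\geq0$ the outer limit is monotone. So $I$ is a positive linear map into the bounded Borel functions. We claim that
\begin{equation}\label{eq:I}
I(f)(\gamma\omega t)=I(f\circ\gamma)(\omega)\qquad(\gamma\in\Lambda,\ t\in\Gamma).
\end{equation}

First, if $\|\xi\|_v=\|\eta\|_v=1$ and $\xi_i=1$, then $\|\eta-\eta_i\xi\|_v\leq d_v(\xi,\eta)$. It follows that $|p_{v,\xi}(\ell)-p_{v,\eta}(\ell)|\leq C_\ell\,d_v(\xi,\eta)$, with $C_\ell$ independent of $v\in\Omega$. Now fix $f\geq0$ and $\tau>0$. Outside a set of measure $\tau$, Lemma \ref{lem:contract}(1) holds for $S=\wedge^r\gamma$ and $S'=\wedge^rt$ with a single constant $C$. For these $v$, the inequality $\kappa_v(\wedge^rg)<\delta$ implies $\kappa_v(\wedge^r(\gamma gt))<C\delta$. It also implies that $f(z_r(v,\gamma gt))-f(\gamma z_r(v,g))$ is small, uniformly in $v$ and $g$ as $\delta\to0$. Hence
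\[
I(f)(\gamma\omega t)\geq I(f\circ\gamma)(\omega)-N\tau\|f\|.
\]
Letting $\tau\to0$, and applying the same argument to $\gamma^{-1}$ and $t^{-1}$, we get \eqref{eq:I}.

In particular $X_\nu=\{I(1)>0\}$ is invariant. Let $\varphi$ be a $\Lambda$-invariant state on $\cB(\Gamma)$. Then $f\mapsto\varphi(1_{X_\nu}I(f)/I(1))$ is a $\Lambda$-invariant measure on $Z$ of total mass $\varphi(1_{X_\nu})$. So $X_\nu$ is null by Lemma \ref{lem:furstenberg}. Finally, Lemma \ref{lem:contract}(2) gives $I(1)(\omega)\geq\lim_{C\to\infty}\lim_{g\to\omega}\nu\{v\mid\|g\|_v>C\}$.
\end{proof}

\subsection{A Northcott property with prescribed absolute values}

Let $P$ be either $\Z[x_1,\dots,x_m]$ with $m\geq1$, or $\F_p[x_1,\dots,x_m]$ with $m\geq2$. Finiteness statements of the following kind go back to Northcott; see \cite{Mor00,GHW05} for finitely generated fields. Our point is that the poles along $b=0$ can be controlled without using the valuations attached to the factors of $b$. This uses that $P$ has dimension at least two.

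We need one elementary observation. Fix an absolutely continuous probability measure on $\C^s$ and an integer $D$. By compactness of the set of polynomials of degree at most $D$ and norm one, there is $c>0$ such that
\begin{equation}\label{eq:poly}
|h|\geq c\,\|h\|\quad\text{on a set of measure at least }1/2
\end{equation}
for every polynomial $h$ of degree at most $D$. Here $\|h\|$ is the largest modulus of a coefficient.

\begin{lem}\label{lem:northcott}
Let $0\neq b\in P$. In characteristic zero, let $\cG\subset\C^m$ be a conull set on which $b$ does not vanish. There exist a finite set $\cV_0$ of nonarchimedean absolute values of $\Frac P$, each satisfying $\max_j|x_j|>1$, and in characteristic zero a compact set $\cK\subset\cG$ of positive Lebesgue measure, with the following property.

Let $(a_g)$ be a family in $P[1/b]$ and $\omega$ an ultrafilter on its index set. Suppose that, along $\omega$, $a_g$ is bounded for each member of $\cV_0$ and, in characteristic zero, bounded in measure on $\cK$. Then $a_g$ is constant along $\omega$.
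\end{lem}

\begin{proof}
In characteristic zero write $b=c_0b_0$, with $c_0\in\Z$ and $b_0$ primitive. We may assume that $b_0$ is squarefree. For each prime $l$ dividing $c_0$ we put in $\cV_0$ the $l$-adic Gauss norm with $|x_1|=\dots=|x_m|=2$. We now complete the choice of $\cV_0$ and $\cK$ so that, along $\omega$, $a_g$ lies in a finite dimensional space over the prime field.

\smallskip
\noindent{\bf Case 1:} $m\geq2$. Consider the hypersurface $yb(x)=1$ in affine $(m+1)$-space over the prime field, and let $Q$ be the normalization of its projective closure. Add to $\cV_0$ the absolute values attached to the prime divisors of $Q$ lying over the hyperplane at infinity. The image of such a divisor has dimension $m-1\geq1$. So it is not the single point at infinity where the homogeneous coordinates of $x_1,\dots,x_m$ all vanish. Hence some $x_j$ has a pole along the divisor, as required. Elements of $P[1/b]$ have no other poles on $Q$, and rational functions on $Q$ whose poles are bounded by a fixed divisor form a finite dimensional space. Any compact $\cK\subset\cG$ of positive measure will do.

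\smallskip
\noindent{\bf Case 2:} $P=\Z[x]$. Add $e^{\deg}$ to $\cV_0$. If $b_0$ is constant, any $\cK$ will do. Otherwise, let $D_\alpha$ be the disc of radius $\eta\leq1$ about a complex root $\alpha$ of $b_0$, where $\eta$ will be fixed below. Take a compact set $\cK\subset\cG$ which contains at least half of the area of each $D_\alpha$.

Write $a_g=h/b_0^n$ with $h\in\Z[1/c_0][x]$ and $n\geq0$ minimal. Since $\deg a_g$ is bounded above, it suffices to show that $n$ is bounded along $\omega$. Suppose that $n\to\infty$. The following estimates hold along $\omega$, with constants $C_i$ depending only on $b$; constants depending on the family are absorbed because $n\to\infty$.

We have $\deg h\leq C_1n$. The Gauss norms give a positive integer $M\leq C_2^n$ with $Mh\in\Z[x]$. Boundedness in measure gives $|h|\leq(C_3\eta)^n$ on a quarter of the area of each $D_\alpha$. This inequality then holds on a subset of length at least $\eta/8$ of some radius of $D_\alpha$. The Remez inequality \cite[Section 5.1]{BE95} states that
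\[
\sup_J|h|\leq(4|J|/|J'|)^{\deg h}\sup_{J'}|h|
\]
for a segment $J$ and a measurable subset $J'$. It gives $|h(\alpha)|\leq32^{C_1n}(C_3\eta)^n$.

Let $c_1$ be the leading coefficient of $b_0$. As $\alpha$ runs over the roots of $b_0$, the numbers $c_1^{\deg h}Mh(\alpha)$ form a Galois stable set of algebraic integers of modulus at most $(C_4\eta)^n$. Fix $\eta<1/C_4$. Then all these numbers vanish. By Gauss's lemma $b_0$ divides $h$ in $\Z[1/c_0][x]$, which contradicts the minimality of $n$.

\smallskip
In characteristic $p$ a finite dimensional space is finite, and we are done. In characteristic zero there is now a fixed $n$ such that, along $\omega$, $b_0^na_g$ is a polynomial of bounded degree. By Gauss's lemma its coefficients lie in $\Z[1/c_0]$. They are bounded $l$-adically for each $l$ dividing $c_0$, and they are bounded in $\R$ by \eqref{eq:poly}. So they take finitely many values.
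\end{proof}

\section{The proper proximality criterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We may assume that $k$ is countable. We begin with the shorter case.

\medskip
\noindent{\bf Case (ii).} By Lemma \ref{lem:simple} we may enlarge $\Lambda$ so that it is Zariski dense. Let $k_0$ be a global field containing its entries, and let $\cV$ be the finite set of places of $k_0$ at which $\Lambda$ is unbounded. This set is nonempty, because $\Lambda$ is infinite and $k_0$ is discrete in its adeles. Its members are expanding, since by \eqref{eq:trace} a bound on the traces gives a bound on $\Lambda$. Let $\nu$ give positive mass to each member of a dense set of extensions to $k$ of each place in $\cV$.

Suppose that $\omega\notin X_{\rm fld}\cup X_\nu$. Along $\omega$, the $N$-th powers of the entries of $g$ lie in a global field $k_n$, and they are bounded at each place of $k_n$ above $\cV$. For an absolute value of $k$ above any other place, $\Gamma$ is bounded, so all its eigenvalues have absolute value $1$. By \eqref{eq:trace}, the entries of $g$ are then bounded at such a place independently of $g$, and the bound is $1$ for all but finitely many places. Since $k_n$ is discrete in its adeles, $g$ takes finitely many values along $\omega$. This is impossible for a free ultrafilter. So the two null sets $X_{\rm fld}$ and $X_\nu$ cover $\partial\Gamma$.

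\medskip
\noindent{\bf Case (i).} Some trace is transcendental over the prime field, so $\Gamma$ is not locally finite. Choose a finitely generated Zariski dense $\Lambda<\Gamma$ whose trace field has Kronecker dimension at least $2$. Let $x_1,\dots,x_m\in\tr(\Lambda)$ be a transcendence basis of this field. The ring $P$ which they generate is as in Lemma \ref{lem:northcott}.

By Lemma \ref{lem:simple}, after conjugating $\Gamma$ we may assume that the entries of $\Lambda$ are algebraic over $P$. Let $A$ be the ring generated by $P$ and these entries, and put $k_0=\Frac A$. Choose $0\neq b\in P$ such that all elements of $A$ are integral over $P[1/b]$. Let $z=(z_1,z_2,\dots)$ be a transcendence basis of $k$ over $k_0$, possibly finite or empty, and put $E=\Frac P[z]$. Then $k$ is an algebraic closure of $E$.

\medskip
\noindent\emph{Step 1: places of good reduction.} Let $\Sigma_b$ be the countable set of absolute values of $E$ consisting of
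\begin{itemize}
\item one $q$-adic absolute value for each prime $q$ of $P[z]$, up to units, which does not divide $b$;
\item the absolute values $e^{\deg_{z_j}}$.
\end{itemize}
A nonzero element of $E$ has absolute value $1$ for all but finitely many members of $\Sigma_b$. If $w$ extends a member of $\Sigma_b$ to $k$, then its valuation ring contains $A$. So we have a reduction map $\sigma_w:A\to L_w$ to the residue field, which is countable and algebraically closed. The kernel of $\sigma_w$ on $P$ is either zero or generated by a prime not dividing $b$.

\smallskip
\noindent{\bf Claim:} after replacing $b$ by a nonzero multiple, there is $c>0$ such that $\eps(\Lambda/H)\geq c$ whenever $w$ extends a member of $\Sigma_b$ and $\sigma_w(H)$ is reducible.

\begin{proof}[Proof of the claim]
\renewcommand\qedsymbol{$\blacksquare$}
Enumerate $P\setminus\{0\}$ as $a_1,a_2,\dots$. If the claim fails, we find $w_i$ above $\Sigma_{ba_1\cdots a_i}$ and $H_i<\Lambda$ such that $\sigma_{w_i}(H_i)$ is reducible and $\eps(\Lambda/H_i)<1/i$. We check the hypotheses of Lemma \ref{lem:gap}. Since $A$ is algebraic over $P$, each nonzero element of $A$ divides a nonzero element of $P$. This gives (a). The ring $\sigma_{w_i}(P)$ has Krull dimension at least $1$. So if $L_{w_i}$ has characteristic $p$, some $\sigma_{w_i}(x_j)$ is transcendental over $\F_p$. It is the trace of an element of $\sigma_{w_i}(\Lambda)$, which must have infinite order. This gives (b), and Lemma \ref{lem:gap} yields a contradiction.
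\end{proof}

Fix such a $b$ and enumerate $\Sigma_b=\{q_1,q_2,\dots\}$. Let $\cW$ be the union of dense sets of extensions of the $q_j$ to $k$, and enumerate it as well. Put
\[
Y=\bigsqcup_{w\in\cW}\{\text{proper nonzero subspaces of }L_w^N\},
\]
where $\Lambda$ acts through the maps $\sigma_w$. By the claim, $Y$ has no invariant mean. We define two kinds of maps to $Y$.

For $g\in\Gamma$, let $j(g)$ be the largest $j$ such that $\|g\|_w>1$ for some $w$ above $q_j$, with $j(g)=0$ if there is none. It is finite because the entries of $g$ are algebraic over $E$. If $j(g)>0$, take the first such $w\in\cW$ above $q_{j(g)}$. Divide $g$ by an entry of maximal absolute value, reduce to $M_N(L_w)$, and let $\theta_\infty(g)$ be the range of the resulting matrix. This matrix is nonzero and singular, so $\theta_\infty(g)\in Y$.

If $\gamma\in\Lambda$ and $j(g)>j(t)$, then $\gamma^{\pm1}$ and $t^{\pm1}$ are integral above every $q_j$ with $j\geq j(g)$. Hence $j(\gamma gt)=j(g)$, the chosen $w$ is the same, and $\theta_\infty(\gamma gt)=\gamma\theta_\infty(g)$. So $\theta_\infty$ satisfies the hypothesis of Lemma \ref{lem:label} on the invariant set
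\[
X_\infty=\{\omega\mid\lim_{g\to\omega}j(g)=\infty\}.
\]

Next, for $w\in\cW$ and $1\leq r<N$, put
\[
X_{w,r}=\{\omega\mid\lim_{g\to\omega}\kappa_w(\wedge^rg)=0\}.
\]
Scale $\xi_w(\wedge^rg)$ to have norm one and reduce it. This gives a nonzero decomposable vector over $L_w$, and so an $r$-dimensional subspace $\theta_{w,r}(g)\in Y$. Vectors of norm one with $d_w(\xi,\eta)<1$ have proportional reductions. By Lemma \ref{lem:contract}(1), $X_{w,r}$ is invariant and $\theta_{w,r}$ satisfies the hypothesis of Lemma \ref{lem:label} on it. We conclude that
\[
X_{\rm red}=X_\infty\cup\bigcup_{w,r}X_{w,r}
\]
is null. If $\omega\notin X_{\rm red}$, then $j(g)$ is bounded along $\omega$. By Lemma \ref{lem:contract}(2), so is $\|g\|_w$ for each $w\in\cW$.

\medskip
\noindent\emph{Step 2: expanding places.} In characteristic zero, let $\lambda$ be a transcendental eigenvalue of an element of $\Lambda$, and consider its minimal polynomial over $\Q(x)$. Let $\cG$ be the set of points of $\C^m$ with algebraically independent coordinates at which this polynomial has no root of modulus $1$. Away from a hypersurface, the roots are locally holomorphic functions of the point. None of them is constant: a constant root would be an algebraic number, whereas the roots at a point with algebraically independent coordinates are transcendental. Hence $\cG$ is conull.

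In any characteristic, take $\cV_0$, and $\cK$ where applicable, from Lemma \ref{lem:northcott}. Let $\cV$ consist of the finitely many extensions to $k_0$ of the members of $\cV_0$ and, in characteristic zero, of the absolute values $|\sigma(\cdot)|$ for the embeddings $\sigma:k_0\to\C$ with $\sigma(x)\in\cK$. The former are expanding because some trace $x_j$ has absolute value greater than $1$. The latter are expanding by the choice of $\cG$. Each element of $k_0$ satisfies a monic equation with coefficients in $\Q(x)$, and these coefficients are continuous on $\cK$. So the embeddings $\sigma$ are pointwise bounded. They form a closed set, and hence $\cV$ is compact.

Extend each member of $\cV_0$ to $E$ as the Gauss norm with all $|z_j|=1$. Let $\nu_0$ be a probability measure giving positive mass to each member of a dense set of extensions to $k$ of each of these. In characteristic $p$ put $\nu=\nu_0$.

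In characteristic zero we also choose a random embedding $\sigma:k\to\C$. Take $\sigma(x)$ uniformly in $\cK$ and the $\sigma(z_j)$ uniformly in the unit disc, all independently. Almost surely this defines an embedding of $E$. Extend it to $k$ along a tower of finite extensions, choosing uniformly at each stage. Let $\nu_1$ be the law of $|\sigma(\cdot)|$, and put $\nu=(\nu_0+\nu_1)/2$. In both cases Proposition \ref{prop:escape} provides a null set $X_\nu$.

\medskip
\noindent\emph{Step 3: the three null sets cover the boundary.} Suppose that $\omega\notin X_{\rm fld}\cup X_{\rm red}\cup X_\nu$. Let $f_g$ be the $N$-th power of the entry of $g$ in a fixed position. Along $\omega$ we have $f_g\in k_n$ for some $n$. The field $K=Ek_n$ is finite over $E$. Let $c_g\in E$ be the coefficient of a fixed degree in the characteristic polynomial of $f_g$ for $K/E$. The field $k_n$ is algebraic over $\Frac P[z_1,\dots,z_s]$ for some $s$, and the latter is algebraically closed in $E$. So $c_g$ involves only $z_1,\dots,z_s$.

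Up to sign, $c_g$ is an elementary symmetric function of the conjugates of $f_g$. Hence a bound on $f_g$ at all the finitely many extensions to $K$ of an absolute value of $E$ gives a bound on $c_g$. Along $\omega$, we obtain the following.
\begin{enumerate}[(1)]
\item $c_g$ is bounded for each $q_j$, and bounded by $1$ for all $j$ outside a fixed finite set.
\item $c_g$ is bounded for the Gauss extension of each member of $\cV_0$.
\item In characteristic zero, $\sigma(c_g)$ is bounded in measure. Indeed, given $\sigma|_E$, each of its extensions to $K$ has probability $1/[K:E]$.
\end{enumerate}
Multiplication by a fixed nonzero element of $P[z]$ preserves these properties, after increasing $s$ if necessary. By (1) we may therefore assume that $c_g$ is a polynomial of bounded degree in $z_1,\dots,z_s$ with coefficients in $P[1/b]$. These coefficients are bounded for $\cV_0$ by (2). In characteristic zero they are bounded in measure on $\cK$, by (3), \eqref{eq:poly} and Fubini's theorem. By Lemma \ref{lem:northcott}, $c_g$ is constant along $\omega$.

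So the characteristic polynomial of $f_g$ is constant along $\omega$. It follows that each entry of $g$, and hence $g$ itself, takes finitely many values along $\omega$. This is impossible, so $\Gamma$ is properly proximal.
\end{proof}

\section{Invariant states from commensurated lattices}

\begin{prop}\label{prop:hecke}
Let $\Lambda<\Delta<\Gamma$ be countable groups such that $\Delta$ commensurates $\Lambda$ and $[\Delta:\Lambda]=\infty$. Suppose that $\Delta$ is a subgroup of a locally compact second countable group $H$ in which $\Lambda$ is a lattice. Then $\bS(\Gamma)/c_0\Gamma$ has a left $\Lambda$-invariant state.

Consequently, if every finite subset of $\Gamma$ lies in such a subgroup $\Lambda$, then $\Gamma$ is not properly proximal.
\end{prop}

\begin{proof}
Let $D\subset H$ be a Borel fundamental domain for the left action of $\Lambda$, and normalize the Haar measure $m$ by $m(D)=1$. For a coset $c\in\Delta/\Lambda$, the sets $gD$ with $g\in c$ partition $H$. For $h\in H$, let $g_c(h)$ be the unique $g\in c$ with $h\in gD$. Then $g_{\gamma c}(\gamma h)=\gamma g_c(h)$ for $\gamma\in\Lambda$.

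Let $C\subset\Delta$ be a double coset of $\Lambda$, and fix $\gamma\in\Lambda$. Choose independently $c$ uniformly in the finite set $C/\Lambda$, $h$ uniformly in $D$, and $h'$ uniformly in $\gamma D$. Let $\mu_C\in\Prob(C)$ be the law of $g=g_c(h)$. Then $g'=g_c(h')$ has law $\gamma\mu_C$.

Put $u=g^{-1}h$ and $u'=g'^{-1}h'$, both of which lie in $D$. For a Borel set $B\subset D$, the probability that $u\in B$ is
\[
\frac1{|C/\Lambda|}\sum_{a\in C}m(D\cap aB)=\frac{|\Lambda\backslash C|}{|C/\Lambda|}\,m(B).
\]
Taking $B=D$ shows that the ratio is $1$. So $u$ is uniform in $D$. The same holds for $u'$, since $\gamma D$ is also a fundamental domain. Now
\[
g^{-1}g'=uh^{-1}h'u'^{-1}\in\Lambda,
\]
and the law of each of the four factors does not depend on $C$. Since $\Lambda$ is discrete, for each $\tau>0$ there is a finite set $T\subset\Lambda$, independent of $C$, such that $g^{-1}g'\in T$ with probability at least $1-\tau$. Hence for $f\in\bS(\Gamma)$,
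\[
|(\gamma\mu_C)(f)-\mu_C(f)|\leq2\tau\|f\|+\sup_{a\in C,\ t\in T}|f(at)-f(a)|.
\]

There are infinitely many double cosets, because each contains finitely many cosets. A sequence of distinct double cosets $C_n$ eventually avoids every finite set, so the last term tends to $0$ along it. Any weak$^*$ limit point of $(\mu_{C_n})$ is therefore a $\Lambda$-invariant state on $\bS(\Gamma)$ which vanishes on $c_0\Gamma$. The second assertion follows from weak$^*$ compactness.
\end{proof}

\section{Proofs of main theorems}

We use the following facts from reduction theory, due to Borel, Harish-Chandra, Behr and Harder; see \cite[Section I.3]{Mar91}. Let $G\subset\GL_n$ be a connected semisimple group over a global field $K$. Let $S$ be a finite nonempty set of places containing the archimedean ones. Then $G(\cO_S)$ is a lattice in $H_S=\prod_{v\in S}G(K_v)$, and it is commensurated by $G(K)$.

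If $v\notin S$ and $G(K_v)$ is not compact, then $G(\cO_S)$ has infinite index in $G(\cO_{S\cup\{v\}})$. Indeed, it lies in the open subgroup $H_S\times G(\cO_v)$, which has infinite index in $H_{S\cup\{v\}}$ and so contains no lattice of that group.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
If $\kd(k)=0$, then $G(k)$ is infinite and locally finite. It is amenable, and so not properly proximal.

Suppose that $\kd(k)=1$. Any finite subset of $G(k)$ lies in $\Lambda=G(\cO_S)$, for some global field $K\subset k$ over which $G$ is defined and some $S$. The group $G$ is isotropic at almost all places of $K$, so $\Lambda$ has infinite index in $\Delta=G(K)$. By Proposition \ref{prop:hecke}, $G(k)$ is not properly proximal.

Suppose that $\kd(k)\geq2$. The group $G$ is unirational over $k$, and $G(k)$ is Zariski dense \cite[18.2, 18.3]{Bor91}. Let $\rho$ be a nontrivial irreducible representation of $G$ over $\overline k$. Its kernel is finite, and $\rho(G(k))$ is of simple type. Let $k'$ be the algebraic closure in $\overline k$ of its trace field. By Theorem \ref{thm:criterion}(i), it suffices to show that $k\subset k'$.

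The function $\tr\circ\rho$ is not constant. Restricting it to a suitable rational curve defined over $k$, we get a nonconstant $f\in\overline k(t)$ such that $f(a)\in k'$ for all but finitely many $a\in k$. Fix one such $a$. Suppose that some $y\in k$ is transcendental over $k'$. Choose an absolute value of $\overline k$ which is trivial on $k'$ and has $|y|<1$. For large $n$ the elements $f(a+y^n)-f(a)$ lie in $k'$, and they tend to $0$. So they are eventually $0$, and $f$ is constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Since $R$ is infinite, $\SL_d(R)$ is Zariski dense in $\SL_d$. For the elementary matrices we have $\tr(e_{12}(a)e_{21}(1))=d+a$, so the trace field is $\Frac R$. If $\kd(R)\geq2$, then Theorem \ref{thm:criterion}(i) applies. If $\kd(R)=0$, then $R$ has no infinite finitely generated subring and $\SL_d(R)$ is amenable. So assume that $\kd(R)=1$. Then $\SL_d(R)$ has elements of infinite order.

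Suppose that $R$ is integral over the subring generated by $a_1,\dots,a_n$, which is then infinite. Let $\Lambda$ be generated by $e_{21}(1)$ and the $e_{12}(a_i)$. An absolute value for which $\Lambda$ is bounded is bounded on the integers, so it is nonarchimedean. The traces $d+a_i$ lie in its valuation ring, and hence so does $R$. Thus Theorem \ref{thm:criterion}(ii) applies.

Suppose that $R$ is not integral over any finitely generated subring. A finite subset of $\SL_d(R)$ lies in $\SL_d(A)$ for an infinite finitely generated subring $A$. Choose $a\in R$ which is not integral over $A$, and put $B=A[a]$. The integral closures of $A$ and $B$ in the global field $\Frac B$ are rings $\cO_S\subsetneq\cO_{S'}$. The ring $\cO_{S'}$ is a finite $B$-module, so $B$ contains a nonzero ideal of $\cO_{S'}$. Hence $\Delta=\SL_d(B)$ has finite index in $\SL_d(\cO_{S'})$. The group $\Lambda=\Delta\cap\SL_d(\cO_S)$ contains $\SL_d(A)$ and is a lattice in $H_S$. It is commensurated by $\Delta$ and has infinite index in it. By Proposition \ref{prop:hecke}, $\SL_d(R)$ is not properly proximal.
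\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vn}]
Part (1) follows from Theorem \ref{thm:main}, since proper proximality is invariant under W$^*$-equivalence and measure equivalence \cite{IPR24}. In part (2), $\Gamma$ is properly proximal by Theorem \ref{thm:main}. It is weakly amenable because $\GL_2$ of any field is weakly amenable as a discrete group \cite{KL15}, and weak amenability passes to subgroups and to quotients by finite normal subgroups. By \cite[Theorem 1.5]{BIP21}, both conclusions hold for every properly proximal weakly amenable group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fg}]
Let $H$ be the identity component of the Zariski closure of the given group, and let $\Gamma$ be its finite index subgroup lying in $H$. Divide $H$ by its radical and then by the center of the quotient. This gives a product of adjoint simple groups $G_1\times\dots\times G_s$. The kernel on $\Gamma$ is solvable and normal in the original group, so it is trivial. Let $\pi_j$ be the projection to $G_j$ and $\Gamma_j=\pi_j(\Gamma)$.

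In a nontrivial irreducible representation of $G_j$, the group $\Gamma_j$ is infinite, finitely generated and of simple type. If condition (i) of Theorem \ref{thm:criterion} fails, then Lemma \ref{lem:simple} realizes $\Gamma_j$ over the algebraic closure of a global field, and (ii) holds with $\Lambda=\Gamma_j$. So each $\Gamma_j$ is properly proximal.

The closed bi-invariant sets $X_j=\{\omega\mid\pi_j(\omega)\in\partial\Gamma_j\}$ cover $\partial\Gamma$. If $\varphi$ were a left invariant state on $\cB(\Gamma)$, we would have $\varphi(1_{X_j})>0$ for some $j$. Then $f\mapsto\varphi(1_{X_j}\cdot(f\circ\pi_j))/\varphi(1_{X_j})$ would be a left invariant state on $\bS(\Gamma_j)/c_0\Gamma_j$. Hence $\Gamma$ is properly proximal, and so is the original group.
\end{proof}

\end{document}
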